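# Optimal decoding of the surface code under depolarizing noise is #P-hard at every correctable error rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix any depolarizing rate $p\in(0,1/4]$. We prove that maximum-likelihood decoding of the toric, planar and rotated surface codes is #P-hard, with identical noise on every qubit and the syndrome as the only input. On $n$ qubits it is NP-hard even to find a class of posterior probability $2^{-n^{1/2-\varepsilon}}$. Under the Exponential Time Hypothesis, brute-force transfer-matrix decoding is essentially optimal. The proof writes the posterior as a conditioned subcritical random-cluster model and shows that a sparse syndrome can simulate the antiferromagnetic Ising model on any bounded-degree graph to exponential precision.

## 1. Introduction

Depolarizing noise of rate $p$ applies $X$, $Y$ or $Z$ to each qubit independently, each with probability $p/3$. The *class* $[E]$ of an error is its coset modulo stabilizers. *Maximum-likelihood (ML) decoding* asks for the most probable class given the syndrome. It is the optimal decoding rule [1].

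### Previous results

If $X$ and $Z$ errors are independent, ML decoding takes polynomial time. Bravyi, Suchara and Vargo [2] proved this for the planar code. Bazzi [3] gave a faster algorithm and also treated the rotated and toric codes. For depolarizing noise, he asks whether class probabilities can be computed efficiently [3, §6.2].

The known hardness results do not answer this question.

* Iyer and Poulin [4] prove #P-hardness when the *code* is part of the input.
* Fischer and Miyake [5] prove #P-hardness for the surface code when a *qubit-dependent noise model* is part of the input. They draw a circuit in the lattice by setting most error probabilities to zero.
* Gu, Wang and Kubica [6], and independently Bazzi and Khater [7], prove that *minimum-weight* decoding of the surface code is NP-hard. Walters and Turner [8] had done so for the colour code. Reference [7] also gives additive inapproximability gaps of order $n^{1/14}$ (toric) and $n^{1/18}$ (planar).

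Minimum-weight results bear on ML decoding when $p\to0$ so fast with $n$ that the lightest errors dominate. At constant $p$, those errors carry an exponentially small share of the probability of their class. To my knowledge, ML decoding of the surface code was not known to be even NP-hard at any constant depolarizing rate.

### New results

Write $L=\Theta(\sqrt n)$ for the code distance.

**Theorem 1.** Fix $p\in(0,1/4]$ and $\varepsilon>0$. The following hold for each of the toric, planar and rotated surface codes.

**(a)** Computing class probabilities, exactly or to relative error $2^{-n}$, is #P-hard. One call to an ML decoder decides any language in PP. Hence ML decoding is #P-hard under Turing reductions.

**(b)** It is NP-hard to output a class of posterior probability at least $2^{-n^{1/2-\varepsilon}}$. This holds even under the promise that one class has posterior probability above $1-2^{-n^{1/2-\varepsilon}}$.

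**(c)** Under the Exponential Time Hypothesis (ETH), no algorithm with running time $2^{O(L^{1-\varepsilon})}$ always outputs a class of posterior probability at least $1/100$.

Part (a) answers the question of [3] negatively, unless $\mathrm P=\mathrm P^{\#\mathrm P}$. The range of $p$ contains the surface-code threshold, numerically about $0.189$ [9]. It extends to $p=1/4$, where no-cloning rules out quantum error correction altogether [10].

Each part is essentially tight. For rational $p$, a #P oracle suffices for decoding. Every class has posterior probability at least $2^{-O(\sqrt n)}$, because logical operators have representatives of weight $O(L)$. A transfer matrix decodes in time $2^{O(L)}$.

Theorem 1 follows from a simulation theorem. Let $G$ be a loopless multigraph in which some vertices are *pinned* to values $\pm1$. Let $\Pr_{G,\beta}$ be the distribution on assignments $a\in\{\pm1\}^{V(G)}$ that respect the pins, with weight $\exp(\beta\cdot\#\{\text{edges }ij:a_i\ne a_j\})$.

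**Theorem 2.** Fix $p\in(0,1/4]$, a degree bound $\Delta$, and one of the three code families. There are constants $C,c>0$ and numbers $\beta=\beta(\ell)\ge\ell$ with the following property. Let $G$ have $N\ge2$ vertices and maximum degree at most $\Delta$. Let $u$ be an unpinned vertex, and let $\ell\ge C\log N$ be even. In time $\mathrm{poly}(N,\ell)$ one can compute a distance $L=O(N\ell)$ and inequivalent errors $E_+,E_-$ with a common syndrome $s$ such that
$$\big|\Pr([E_\pm]\mid s)-\Pr\nolimits_{G,\beta}(a_u=\pm1)\big|\le e^{-c\ell}.$$

### Method

As in [6–8], we build two-state wires out of syndrome defects and couple them through $Y$ errors. The new difficulty is that at constant $p$ no qubit can be switched off, and we cannot evaluate the weight of any gadget.

We place the defects $\ell$ lattice steps apart. Gadget weights then multiply, up to exponentially small relative error, and reflections cancel all the unknown weights except one. That one is large because a $Y$ string is cheaper than an $X$ string and a $Z$ string taken separately. Unintended pairings of defects are controlled by a probabilistic version of the "moats" of matching duality [11].

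## 2. The posterior as a random-cluster model

### 2.1 Coordinates

*Sites* are points of $\mathbb Z^2$. A site is *black* if its coordinate sum is even, and *white* otherwise. *Qubits* are unit squares, so each has one black and one white diagonal. A Pauli error is a set of diagonals: $Z$ is the black diagonal, $X$ the white one, and $Y$ both. Distances are in the sup norm, and a qubit is located at its centre.

Some boundary sites are *absorbing*. All other corners of qubits are checks. The syndrome is the set of checks of odd degree, and its elements are *defects*. For even $L$, the three codes are as follows.

* **Toric:** the plane modulo $(L,L)$ and $(L,-L)$. No site is absorbing.
* **Rotated:** the qubits in $[0,L]^2$. Black sites on the left and right sides are absorbing, as are white sites on the top and bottom.
* **Planar:** the qubits in the diamond $|x-y|\le L$, $|x+y+1|\le L$. All sites on its boundary are absorbing. Those on the sides $x-y=\pm L$ are black.

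An error with empty syndrome and diameter below $L/4$ is a stabilizer.

### 2.2 The representation

Put
$$q=\frac{4p}3\le\frac13,\qquad \alpha=1-q\ge\frac23,\qquad r=\frac p{3(1-p)}\le\frac19 .$$
Depolarizing noise can be sampled in two steps. Declare each qubit *open* with probability $q$. Then apply a uniformly random element of $\{I,X,Y,Z\}$ to each open qubit.

Let $\omega$ be the set of open qubits, and consider the graph formed by both diagonals of every open qubit. Its paths are *strings*. Its components, including isolated sites, are *clusters*. Let $k(\omega)$ count the clusters with no absorbing site. Let $F_s$ be the event that each such cluster contains an even number of elements of $s$. Equivalently, $\omega$ supports an error with syndrome $s$.

Given $\omega$, the syndrome is uniform on a set of size $2^{\#\text{checks}-k(\omega)}$. By Bayes' rule, the law of $\omega$ given the syndrome $s$ is
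$$\mu(\,\cdot\mid F_s),\qquad\text{where}\quad\mu(\omega)\propto q^{|\omega|}(1-q)^{n-|\omega|}\,2^{k(\omega)}.\tag{1}$$

Under $\mu$, the probability that a qubit is open, given all the others, is $q/(q+2^j(1-q))$. Here $j\in\{0,1,2\}$ is the drop in $k$ caused by opening it. This probability lies in $[r,q]$ and is increasing in the other qubits. By the Holley and FKG theorems [12, Ch. 2], increasing events are therefore positively correlated, and conditional laws are stochastically increasing in the conditioning.

We also use $\mu$ on square boxes with no absorbing sites. These measures increase to a limit $\phi$ on the plane. It is invariant under all symmetries of $\mathbb Z^2$, including those that exchange the colours.

Finally, we use the Edwards–Sokal coupling [13]. Give each cluster an independent uniform sign, or the sign $+1$ if it has an absorbing site. Call a qubit *satisfied* if each of its diagonals has equal signs at its two ends. A configuration of signs then has weight $\alpha^{\#\text{unsatisfied qubits}}$. Given the signs, satisfied qubits are open independently with probability $q$, and the rest are closed.

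### 2.3 Decay and mixing

A *chain* is a sequence of distinct qubits in which consecutive qubits share a corner. Constants in this section depend only on $p$.

**Lemma 3.** Condition $\mu$ on any configuration on a set $B$ of qubits. For any qubit $i$, the probability that some open chain starts at $i$, has diameter at least $d$, and shares no site with $B$ is at most $Ce^{-cd}$.

*Proof.* Take a non-absorbing site that is not a corner of a qubit in $B$. Given all other signs, it takes either value with probability at most
$$\theta=1/(1+\alpha^4)\le81/97.$$

A chain as in the statement contains an *induced* chain from $i$ with at least $d/2$ steps, meaning one whose non-consecutive qubits share no site. Along an induced chain, each diagonal of each new qubit has an end that lies in no earlier qubit. Reveal the signs in order along the chain. The probability that the chain is open is then at most a product with one factor per step. The factor is $q\theta^2$ if the new qubit has no absorbing corner, and $q$ otherwise.

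Let $g=(1+\sqrt5)/2$. Give axis-parallel steps weight $1$ and diagonal steps weight $g$.

* After an axis-parallel step, an induced chain goes straight or turns by $45^\circ$. These options have total weight $1+2g=g^3$.
* After a diagonal step, it may also turn by $90^\circ$. The total weight is $2+3g=g^4$.

In both cases the total is $g^3$ times the weight of the previous step.

At a qubit with an absorbing corner, all neighbouring qubits, including the previous one, lie in a closed half-plane through its centre. So at most one $45^\circ$ turn is available. If both $90^\circ$ turns are available, then nothing else is. The ratio at such a qubit is therefore at most $g^2$ in place of $g^3$.

Hence the expected number of open induced chains with $j$ steps from $i$ is $O\big(\max(q\theta^2g^3,\,qg^2)^j\big)$. Finally, $q\theta^2g^3\le\frac13\left(\frac{81}{97}\right)^2(2+\sqrt5)<0.99$ and $qg^2<0.88$. ∎

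The next proof is an exploration argument in the spirit of disagreement percolation [14].

**Lemma 4.** Let $A,B$ be sets of qubits at distance at least $d$. For all configurations $\xi$ on $A$ and $\zeta$ on $B$,
$$\mu(\xi\mid\zeta)=\mu(\xi\mid B\text{ closed})\cdot\exp\big(O(|A|^2e^{-cd})\big).$$

*Proof.* Order $A$. Fix $i\in A$, and let $\xi'$ be the restriction of $\xi$ to the earlier qubits. Put $\pi=\mu(i\text{ open}\mid\xi',\zeta)$ and $\pi_0=\mu(i\text{ open}\mid\xi',B\text{ closed})$. Monotonicity gives $\pi\ge\pi_0$.

Under $\mu(\cdot\mid\xi',\zeta)$, explore $B$, all open chains attached to $B$, and the closed qubits that touch these. If the explored set meets $A$, then some open chain of diameter at least $d-4$ starts within distance $2$ of $A$ and shares no site with $A\cup B$. By Lemma 3 this has probability $O(|A|e^{-cd})$.

Suppose instead that the explored set misses $A$. No explored open qubit shares a site with an unexplored qubit. So the unexplored qubits have the same law as if all explored qubits were closed. By monotonicity, $i$ is then open with probability at most $\pi_0$.

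Thus $|\pi-\pi_0|=O(|A|e^{-cd})$. Both numbers lie in $[r,q]$, so multiplying over $i\in A$ proves the lemma. ∎

### 2.4 String tension

Write $v\leftrightarrow v'$ if a string joins $v$ and $v'$. By FKG, $\phi(0\leftrightarrow(d,0))$ is supermultiplicative over even $d$, and it is at least $r^d$. So the limit
$$\kappa=-\lim_{d\text{ even}}\tfrac1d\log\phi\big(0\leftrightarrow(d,0)\big)$$
exists and is finite.

**Lemma 5.**

(a) $\phi(v\leftrightarrow v')\le e^{-\kappa\|v-v'\|}$.

(b) For every $\eta>0$ there is $R$ such that, for all large even $d$, with probability at least $e^{-(\kappa+\eta)d}$ a string joins $0$ to $(d,0)$ within distance $R$ of the segment between them.

(c) $\delta:=2\kappa-\log(1/r)>0$.

Part (c) says that one open row of qubits, which carries both colours, is cheaper than two separate strings. It is the source of the hardness.

*Proof.* (a) Supermultiplicativity gives $\phi(0\leftrightarrow(d,0))\le e^{-\kappa d}$. Reflection and FKG give $\phi(0\leftrightarrow(x,y))^2\le\phi(0\leftrightarrow(2x,0))$. The same holds with the coordinates exchanged.

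(b) Choose a length $d_0$ and a radius $R$ for which the bound holds with $\eta/2$. Concatenate copies by FKG. The remainder costs a factor no smaller than $r^{d_0}$.

(c) Work in a finite box, and write $\sigma,\tau$ for the black and white signs. Then $\mu(0\leftrightarrow(d,0))=\mathbb E[\sigma_0\sigma_{(d,0)}]$.

Given $\tau$, the signs $\sigma$ form a ferromagnetic Ising model. It has a bond on each qubit whose white diagonal has equal signs, and every bond has
$$\tanh J=t:=\frac{1-\alpha}{1+\alpha}=\frac{2r}{1+r}\le\frac15 .$$
Fisher's inequality [15] bounds a two-point function of such a model by the sum of $t^{|\gamma|}$ over self-avoiding paths $\gamma$ of bonds joining the two points. For the two ends of a black diagonal, this gives a correlation of at most $\sum_{j\text{ odd}}3^{j-1}t^j<1/2$. So, given $\tau$, those ends agree with probability at most $3/4$.

Flipping one white sign multiplies the weight of $(\sigma,\tau)$ by at least $\alpha^m$, where $m\le4$ counts the adjacent qubits whose black diagonal has equal signs. We have $\mathbb E[m\mid\tau]\le3$. By Jensen's inequality, the flip multiplies the marginal probability of $\tau$ by at least $\alpha^3$. So, given the other white signs, a white sign takes either value with probability at most $1/(1+\alpha^3)\le27/35$.

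A black path from $0$ to $(d,0)$ uses a qubit in each of $d$ columns. Reveal $\tau$ column by column. The probability that all bonds of the path are present is at most $(27/35)^d$. Therefore
$$\phi\big(0\leftrightarrow(d,0)\big)\le(27/35)^d\sum_\gamma t^{|\gamma|},$$
where $\gamma$ runs over all self-avoiding black paths between these points.

Put $\lambda=7/(9\sqrt r)$. Then $t_+:=t\lambda\le7/15$ and $t_-:=t/\lambda\le3/35$, and
$$t^{|\gamma|}=\lambda^{-d}\,t_+^{\#\text{steps right}}\,t_-^{\#\text{steps left}}.$$
Each step has two non-reversing continuations in the same horizontal direction and one in the opposite direction. The matrix $\begin{pmatrix}2t_+&t_-\\ t_+&2t_-\end{pmatrix}$ maps the vector $(1,\frac23)$ to a vector at most $(\frac{104}{105},\frac{61}{105})$, so its spectral radius is below $1$. Hence $\sum_\gamma t^{|\gamma|}=O(\lambda^{-d})$, and
$$e^{-\kappa}\le\frac{27}{35\lambda}=\frac{243}{245}\sqrt r.\qquad∎$$

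## 3. The syndrome

We choose constants in the following order:

1. an even integer $K\ge(6\kappa+6)/\delta$;
2. $S=\kappa(K+1)+\log(1/r)+1$;
3. a large integer $P\ge\max(K,40)$, fixed in Lemma 7, and $D=100P$;
4. a small $\eta>0$;
5. the constant $C$ of Theorem 2.

**From now on lengths are in units of $\ell$**, unless we say "lattice step". Integer points are thus black sites.

Write $\approx$ for equality up to a factor $\exp(\pm n^{O(1)}e^{-\Omega(\ell)})$. We will have $n=O(N^2\ell^2)$, so for large $C$ this factor is $1\pm e^{-\Omega(\ell)}$. Lemma 4 gives two rules.

* **Factorization.** If events depend on sets of qubits at pairwise distance at least $\eta$, then the probability of their intersection is $\approx$ the product of their probabilities.
* **Locality.** Up to $\approx$, the probability of an event depends only on the part of the code within distance $\eta$ of its qubits. So congruent events with congruent surroundings have $\approx$ equal probabilities, and $\mu\approx\phi$ for events of bounded diameter away from the boundary.

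### 3.1 Wires

Number the vertices of $G$ as $1,\dots,N$ and its edges as $1,\dots,M$. Take $L=100(N+M)D\ell$.

Move the origin by a vector in $D\mathbb Z^2$ so that the rectangle $[0,(4M+4)D]\times[0,(2N+2)D]$ is at distance at least $D$ from the boundary of the code. In the planar code, place it in the upper left quarter of the diamond, within $L/4$ lattice steps of the centre.

**Black wires.** Vertex $i$ gets a wire along $y=2iD$. If $i$ is pinned, the wire is the segment $0\le x\le(4M+4)D$. Otherwise it crosses the whole code:

* On the torus, it closes up.
* In the rotated code, it joins the left and right sides.
* In the planar code, it runs from the upper left side to the main diagonal ($x=y$ in the coordinates of §2.1). There it bends down and runs to the lower right side.

In the last two cases, a reflection symmetry of the code reverses the wire. All unpinned wires represent the same nontrivial logical operator $\bar Z$.

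**White wires.** Edge $h=\{i,j\}$, with $i<j$, gets two loops. For the first, start from the boundary of
$$[4hD,(4h+1)D]\times[(2i-1)D,(2j+1)D].$$
In coordinates centred at $(4hD,2jD)$, replace its upper left part, from $(0,-1)$ to $(4P,D)$, by the staircase
$$(0,-1)\to(2P,-1)\to(2P,0)\to(2P+K,0)\to(2P+K,1)\to(4P,1)\to(4P,D).\tag{2}$$
The staircase runs on top of black wire $j$ for $K$ steps. Modify the lower left part by the mirror image of (2), so that the loop has a horizontal axis of symmetry. The second loop is the reflection of the first in the line $x=(4h+\frac32)D$.

### 3.2 Cells, ports and defects

*Cells* are the squares of side $D$ centred on $D\mathbb Z^2$. *Ports* are the points where wires cross sides of cells. Within distance $20P$ of a port there is only one straight piece of wire.

A cell contains at most one piece of wire of each colour. Each nonempty cell is one of the following: a straight piece, a bend of a black wire, a corner of a loop, a crossing, a *coupler* (where the two colours share $K$ steps), or an end of a black wire. An end at an absorbing site is a *terminal*.

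Each wire carries a defect of its own colour at each of its integer points, with three exceptions:

* the points at distance $1,\dots,P-1$ from a port;
* absorbing endpoints;
* one of the two endpoints of a pinned wire, chosen below.

White defects are shifted by one lattice step so that they lie on white sites. The shift is to the right in the first loop of an edge and to the left in the second. This defines the syndrome $s$. Defects not at ports are called *inner*.

### 3.3 States

Suppose each port is *given* to one of its two cells. The *defects of a cell* are then its inner defects together with the port defects given to it. A cell is *neutral* if it is a terminal or has an even number of defects of each colour. A *state* is an assignment of the ports that makes every cell neutral.

A piece of wire between consecutive ports has length $D$ or $D\pm4P$, so it has an odd number of inner defects. It must therefore receive exactly one of its two ports. Hence **a state is an orientation of every wire**, with each port given to the cell ahead of it.

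The two end cells of a pinned wire have defect counts of opposite parity. So its orientation is forced by the choice of omitted endpoint. Write $a_i=+1$ if the horizontal part of black wire $i$ points right, and $a_i=-1$ otherwise. Choose the omitted endpoints to match the pins.

In a neutral cell, pair consecutive defects along each wire. In a terminal, pair the last defect with the absorbing endpoint if necessary. Call these pairs *links*. Drawing a path of diagonals along every link of a state $a$ gives an error $E(a)$ with syndrome $s$.

Reversing a white loop changes $E(a)$ by a stabilizer. Reversing an unpinned black wire changes it by $\bar Z$. So
$$[E(a)]\text{ takes two values, determined by }\prod_{i\text{ unpinned}}a_i.\tag{3}$$

## 4. Weights of cells

### 4.1 Regions and moats

The *tube* is the set of qubits within distance $5P$ of the wires. At a port, use local coordinates $(x,y)$ with the wire along the $x$-axis. If the port is given to the cell on the side $x<0$, define its
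$$\text{gate}=\{P/4\le x\le3P/4,\ |y|\le5P\},\qquad\text{cut}=\{|x-P/2|<1,\ |y|\le5P\}.$$

Removing the cuts at the ports of a nonempty cell $z$ separates off a piece $U_z$ of the tube. The defects in $U_z$ are exactly the defects of $z$. The pieces of different cells are at distance at least $1$.

Let $A_z(a)$ be the event that the open qubits of $U_z$ support an error whose syndrome is the set of defects of $z$. It depends on $a$ only through the ports of $z$.

Give inner defects *radius* $1/2$ and port defects radius $P-1/2$. The length of a link between two defects is then the sum of their radii. Let $\rho_z(a)$ be the total radius of the defects of $z$, and let $\rho$ be the total radius of all defects. Define
$$w_z(a)=e^{\kappa\ell\rho_z(a)}\mu(A_z(a)),\qquad W(a)=\prod_z\mu(A_z(a))=e^{-\kappa\ell\rho}\prod_zw_z(a).$$

Call a defect *exceptional* if it shares its integer point with a defect of the other colour, or if it is the one next to an absorbing endpoint. The exceptional defects of a cell have total radius at most $K+1$.

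The *moat* of a non-exceptional defect is the square around it whose radius is $\eta$ less than that of the defect. Moats are at distance at least $\eta$ from each other and from the boundary. The *moat event* is that a string joins the defect to the edge of its moat. The event $F_s$ implies every moat event, and $A_z(a)$ implies those of the defects of $z$.

Lemma 5(a), locality and a union bound over endpoints give the following. In a region of diameter $O(D)$ away from the boundary,
$$\mu(\text{some string has endpoints at distance}\ge d)\le e^{-\kappa d\ell+o(\ell)}.\tag{4}$$
By Lemma 5(b), two defects forming a link of length $d$ are joined inside $U_z$ with probability at least $e^{-(\kappa+\eta)d\ell-o(\ell)}$.

A cell has $O(D)$ defects. We take $\eta$ so small, and then $\ell$ so large, that all losses of the form $e^{O(\eta\ell)+o(\ell)}$ in one cell multiply to at most $e^\ell$.

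### 4.2 Bounds on the weights

Let $f(a,b)$ be the weight of the coupler in (2), computed with $\phi$ in place of $\mu$. Here $a,b\in\{\pm1\}$ are the directions of the black and white wires along their shared stretch. Put
$$f_==f(+,+)f(-,-),\qquad f_{\ne}=f(+,-)f(-,+).$$

**Lemma 6.**

(a) Every neutral cell satisfies $e^{-S\ell}\le w_z\le e^{S\ell}$.

(b) $f_=/f_{\ne}\ge e^{2\ell}$.

It matters later that $S$ does not depend on $P$.

*Proof.* (a) Apply factorization and (4) to the moat events. This gives $w_z\le e^{(\kappa(K+1)+1)\ell}$.

For the lower bound, apply FKG to the events that the ends of each link are joined. A link to an absorbing endpoint can be made by opening $\ell$ specified qubits, which has probability at least $r^\ell$. So $w_z\ge r^\ell e^{-\ell}$.

(b) Number the inner defects of each wire in order, starting from the left port for black and the bottom port for white. At a shared point $(j,0)$, both defects have number $49P+j+1$.

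Suppose $a=b$. Then the black and white links on the shared stretch coincide, and they occupy $K/2$ of its steps. Opening one row of $\ell+1$ qubits makes both links of such a step. In the FKG bound this replaces a factor $e^{-2\kappa\ell}$ by $r^{\ell+1}$. Hence
$$f(a,a)\ge e^{(K\delta/2-1)\ell}.$$

Suppose $a\ne b$, and let $2P<j<2P+K-1$. Exactly one colour has an odd number of the cell's defects to the left of the strip $j+\eta\le x\le j+1-\eta$. So $A_z$ forces a string across this strip within $U_z$.

These $K-2$ strips are $\eta$-separated from each other and from the moats of the defects of $z$. Indeed, non-exceptional inner defects have $x\le2P$ or $x\ge2P+K$, and the bottom and top ports are at $x=0$ and $x=4P$. Factorization and (4) give
$$f(a,-a)\le e^{(\kappa(K+1)-\kappa(K-2)+1)\ell}=e^{(3\kappa+1)\ell}.$$

Thus $\log(f_=/f_{\ne})\ge(K\delta-6\kappa-4)\ell\ge2\ell$. ∎

### 4.3 Cancellation by symmetry

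Locality gives the following identities up to $\approx$. In each case the reflection used also respects the shifts of the white defects.

* **(S1)** The weight of a straight piece or a black bend does not depend on its orientation. A reflection of the cell reverses the wire.
* **(S2)** The weight of a crossing does not depend on the white orientation, by reflection in the black wire. Each crossing has a mirror image in the other loop of the same edge, at most three cells away along the same black wire. That reflection reverses the black wire. So the product of the two weights is a constant whenever the black wire has the same direction in both cells.
* **(S3)** In any state, a top corner of a loop and its mirror image at the bottom have a constant product of weights. So do the two terminals of a black wire. Here too the reflection reverses the wire. The ends of a pinned wire have only one possible orientation.

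Only the couplers remain. Consider an edge $\{i,j\}$ with $i<j$. Summed over its two orientations, the first loop contributes
$$g(a_i,a_j)=\sum_{b=\pm1}f(a_j,b)\,f(a_i,-b).$$
Its mirror image contributes $g(-a_i,-a_j)$. The product of these two factors is $4f_=f_{\ne}$ if $a_i=a_j$, and $(f_=+f_{\ne})^2$ otherwise. Define
$$e^\beta=\frac{(f_=+f_{\ne})^2}{4f_=f_{\ne}}\ \ge\ \frac{e^{2\ell}}4\ \ge\ e^\ell.$$
This $\beta$ does not depend on $G$. Put $\mathcal W=\sum_aW(a)$, summed over all states. We have shown:
$$\text{under }W/\mathcal W,\text{ the law of }(a_1,\dots,a_N)\text{ is }\approx\Pr\nolimits_{G,\beta}.\tag{5}$$

## 5. The states carry almost all of the posterior

### 5.1 Leaks

Let $\omega\in F_s$. We define a partial assignment $a(\omega)$ of the ports.

At each port, consider the box $|x|\le P-\frac12-\eta$, $|y|\le3P$ in local coordinates. It contains no other defect and no absorbing site. So a string inside it joins the port defect to its boundary.

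If some such string reaches $|y|=3P$, call that string an *escape* and leave the port unassigned. Otherwise a string reaches one of the two other sides. Give the port to the cell on that side, breaking ties by a fixed rule. The half of the box on that side is then crossed by a string, and the gate lies on the opposite side.

A *leak* is any of the following:

1. an escape;
2. an open chain of diameter at least $P/5$ inside the gate of an assigned port;
3. an open chain of diameter between $P/5$ and $P$ that stays at distance at least $4P$ from every wire.

Every leak has diameter at most $10P$. A cell is *leaky* if it contains a qubit of a leak. It is *dirty* if it is leaky or touches a leaky cell, and *clean* otherwise. A wire is *broken* if it meets a dirty cell. If $\nu=\nu(\omega)$ cells are leaky, then at most $9\nu$ cells are dirty and at most $18\nu$ wires are broken.

For a state $a$, let $A(a)=\bigcap_zA_z(a)$. Then $A(a)\subseteq F_s$, and $\mu(A(a))\approx W(a)$ by factorization. We need three deterministic facts.

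**(D1)** *If $z$ is a nonempty clean cell, then $A_z(a(\omega))$ holds and $z$ is neutral.*

All ports of $z$ are assigned. A string from a defect of $z$ can leave $U_z$ only at the outer edge of the tube or at a cut. The first creates a leak of type 3. The second creates one of type 2, since $P/4-1>P/5$. So the clusters of these defects stay in $U_z$, and the claim follows from $F_s$.

**(D2)** *If $\nu=0$, then $a(\omega)$ is a state, and every error on $\omega$ with syndrome $s$ lies in $[E(a(\omega))]$.*

By (D1), $a(\omega)$ is a state, and $\omega$ supports one error in each $U_z$ with the required syndrome. Each of these is equivalent to the links of $z$, because $U_z$ is small. Moreover, no open chain crosses a gate or travels far outside the tube. So all clusters have diameter at most $3D$, and any two errors on $\omega$ with the same syndrome differ by a stabilizer.

**(D3)** *If $\omega\in A(a)$, then $a$ agrees with $a(\omega)$ on all unbroken wires. Hence $\omega$ lies in at most $2^{18\nu}$ of the events $A(a)$.*

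Suppose $a$ gives a port to the cell $z$. Then a string in $U_z$ runs from the port for a distance at least $P$ towards $z$. If $a(\omega)$ gave the port to the other cell, this string would cross the gate, and the wire would be broken.

### 5.2 Leaks are rare

**Lemma 7.** If $P$ is large enough in terms of $p$ and $\Delta$, then
$$\sum_{\omega\in F_s:\ \nu(\omega)\ge1}2^{18\nu(\omega)}\mu(\omega)\le e^{-\ell}\,\mathcal W.$$

*Proof.* Given $\omega$, select by a fixed rule at least $\nu/9$ leaky cells, no two of which touch. Select one leak in each. The *record* of $\omega$ consists of:

* the set of leaky cells;
* the partial assignment $a(\omega)$;
* the type of each selected leak, and its port if it has type 1 or 2.

*Step 1: the probability of a record.* Every $\omega\in F_s$ with a given record satisfies all of the following events:

* $A_z(a(\omega))$ for each nonempty clean cell $z$, by (D1);
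* the moat event of each non-exceptional inner defect of a dirty cell;
* a crossing of the half-box at each port given to a dirty cell;
* an escape at each unassigned port;
* a leak of the recorded kind at each selected cell, for types 2 and 3.

These events depend on pairwise $\eta$-separated sets of qubits:

* Port boxes stop short of the inner moats.
* At an assigned port, the half-box lies in $x\le0$. The gate, and the region $U_z$ of the other cell, lie in $x\ge P/4$.
* The gate, and the region of the cell that receives the port, stop short of the other cell's inner moats.
* Leaks of type 3 stay at distance $4P$ from the wires, while moats and boxes stay within $3P$.
* Each selected leak lies within $10P$ of its leaky cell. So it is far from the other selected leaks and from the regions of clean cells.

Apply factorization, and multiply by $e^{\kappa\ell\rho}$. A clean cell contributes $w_z$. By (4), a dirty cell together with the ports given to it contributes at most $e^{S\ell}$.

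An escape has probability at most $e^{-3\kappa P\ell+o(\ell)}$. This pays for the radius of its port with a factor $e^{-\kappa P\ell}$ to spare. By Lemma 3, a selected leak of type 2 or 3 has probability $O((D\ell)^2e^{-cP\ell/5})$. So every selected leak contributes a factor of at most $e^{-c_0P\ell}$, where $c_0>0$ depends only on $p$. Therefore
$$\mu(\text{record})\le2\,e^{-\kappa\ell\rho}\;e^{(9S-c_0P/9)\nu\ell}\prod_{z\text{ clean}}w_z(a(\omega)).\tag{6}$$

*Step 2: comparison with a state.* Fix a default state once and for all. Let $a^*$ be the state that agrees with $a(\omega)$ on unbroken wires and with the default on broken wires. We compare the product in (6) with $\prod_zw_z(a^*)$.

By (S1), clean straight pieces and bends contribute the same factor to both products. By (S2), so does a crossing together with its mirror image, unless one of the two, or a cell between them, is dirty. Here we use that neutrality propagates the black direction from one crossing to the other.

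The remaining cells are couplers, corners and ends. They contribute equal factors unless they lie on a broken wire, and each wire has at most $2\Delta+6$ of them.

So only $O_\Delta(\nu)$ cells, including the dirty ones, are left unmatched. By Lemma 6(a), each costs a factor of at most $e^{2S\ell}$. Thus, for some $C_1$ depending only on $\Delta$,
$$\mu(\text{record})\le4\,e^{(C_1S-c_0P/9)\nu\ell}\,W(a^*).$$
None of $C_1,S,c_0$ depends on $P$. Choose $P$ so that $C_1S-c_0P/9\le-3$.

*Step 3: counting records.* There are at most $n^\nu$ sets of $\nu$ leaky cells. Fix this set and $a^*$. On a broken wire, $a(\omega)$ is determined by its values at the ports of dirty cells, because neutrality propagates it along each run of clean cells. There are at most $36\nu$ such ports. So there are $2^{O(\nu)}$ records, and the sum in the lemma is at most
$$\mathcal W\sum_{\nu\ge1}\big(O(n)\,e^{-3\ell}\big)^\nu\le e^{-\ell}\,\mathcal W.\qquad∎$$

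### 5.3 Proof of Theorem 2

By (D1) and (D3), the event $F_s\cap\{\nu=0,\ a(\omega)=a\}$ equals $A(a)\cap\{\nu=0\}$. Lemma 7 and (D3) give
$$\mu(F_s\cap\{\nu\ge1\})\le e^{-\ell}\mathcal W,\qquad\sum_a\mu(A(a)\cap\{\nu\ge1\})\le e^{-\ell}\mathcal W.$$
Since $\mu(A(a))\approx W(a)$, it follows that $\mu(F_s)\approx\mathcal W$. Under $\mu(\cdot\mid F_s)$, up to total variation $e^{-\Omega(\ell)}$, there is thus no leak and $a(\omega)$ has law $W/\mathcal W$.

By (1), this is the posterior law of $\omega$, and the true error is supported on $\omega$. Now apply (D2), (3) and (5). Up to total variation $e^{-\Omega(\ell)}$, the class of the true error is one of two explicit classes, selected by $\prod_{i\text{ unpinned}}a_i$ with $a\sim\Pr_{G,\beta}$.

To read off a single spin, first attach a new pendant vertex to every unpinned vertex other than $u$, and apply the construction to the enlarged graph. This does not change the law of the original spins. Except with probability $Ne^{-\beta}$, every pendant is opposite to its neighbour. The product then equals $a_u$ times a known sign. ∎

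## 6. Proof of Theorem 1

**Encoding circuits.** Read $+1$ as true. We build graphs from two kinds of pieces. An edge is *good* if its ends differ. A triangle is *good* if it is not monochromatic. A piece that is not good has fewer cut edges than a good piece of the same kind.

A good path of two edges copies a value. The three triangles $\{v_1,v_2,v\}$, $\{v_1,v_3,v\}$ and $\{v_2,v_3,v\}$ are all good exactly when $v$ is the negation of the majority of $v_1,v_2,v_3$. Pinning $v_3$ to false gives a NAND gate.

So a Boolean circuit yields a bounded-degree multigraph of linear size $N$. Its maximum cuts, subject to the pins, correspond bijectively to the inputs of the circuit. Let $u$ be the output vertex. Under $\Pr_{G,\beta}$, all maximum cuts are equally likely, and the other assignments have total probability at most $2^Ne^{-\beta}$.

**(a)** Let the circuit have $k$ inputs, and take $\ell$ to be a large constant multiple of $N$. By Theorem 2, $\Pr([E_+]\mid s)$ is within $2^{-k-2}$ of the fraction of accepted inputs. Likewise, $\Pr([E_-]\mid s)$ is within $2^{-k-2}$ of the rejected fraction.

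The probabilities of the at most $16$ classes with syndrome $s$ determine this posterior. Rounding then gives the number of accepted inputs, and relative errors of $2^{-n}$ do not affect the rounding. So computing class probabilities is #P-hard.

Every language in PP reduces to deciding whether a circuit accepts more than half of its inputs, with ties excluded by standard padding. For such a circuit, the class corresponding to the majority has posterior probability above $1/2$, so an ML decoder returns it. Finally, $\mathrm P^{\mathrm{PP}}=\mathrm P^{\#\mathrm P}$.

**(b)** Double every edge of the graph. Then add one edge from $u$ to a new vertex pinned to false. A piece that is not good now loses at least two cut edges, while the new edge gains at most one. So if the circuit is satisfiable, every maximum cut has $a_u=+1$. Otherwise every maximum cut has $a_u=-1$.

Take $\ell=2N^j$ for a large constant $j$. Then $n=O(N^{2j+2})$. The class that encodes the answer has posterior probability $1-e^{-\Omega(\ell)}$, which exceeds $1-2^{-n^{1/2-\varepsilon}}$ for large $N$. It is the only permitted output.

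**(c)** We use a standard consequence of the sparsification lemma [16], the quasi-linear PCP theorem [17] and degree reduction [18]. Under ETH, there is $\gamma>0$ such that the following problem has no $2^{O(m^{1-\varepsilon'})}$-time algorithm for any $\varepsilon'>0$. The input is a 3-CNF formula with $m$ clauses, in which each variable occurs $O(1)$ times. The task is to distinguish satisfiable formulas from those in which every assignment violates at least $\gamma m$ clauses.

Encode each clause by a constant-size circuit on the variable vertices, with its output pinned to true. The graph has bounded degree and $N=O(m)$ vertices. In the satisfiable case, some assignment makes all pieces good. In the other case, every assignment leaves at least $\gamma m$ pieces not good.

Take $\ell=\Theta(\log N)$, and go through the unpinned vertices in turn. For each one, run the supposed algorithm on the syndrome of Theorem 2, and pin the vertex to the value returned. The returned class must be $[E_+]$ or $[E_-]$, and the corresponding value has conditional probability at least $1/200$. So the final assignment has $\Pr_{G,\beta}$-probability at least $200^{-N}$.

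In the satisfiable case, an assignment with $d$ pieces that are not good has probability at most $e^{-\beta d}$. The final assignment therefore has $d=O(N/\ell)=o(m)$. Counting its pieces distinguishes the two cases. Since $L=O(m\log m)$, a running time of $2^{O(L^{1-\varepsilon})}$ would contradict ETH. ∎

## 7. Scope

These are worst-case results. The hard instances have even distance and atypical syndromes, so they are consistent with the good empirical performance of tensor-network decoders [2]. The theorem does not decide whether a polynomial-time decoder attains the optimal depolarizing threshold on typical syndromes. It also does not address rates $p>1/4$.
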